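# Finite groups with a given number of irreducible $p$-Brauer characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, we classify, up to a subgroup of bounded index, the finite groups with trivial $p$-core and a bounded number of irreducible $p$-Brauer characters. This solves a problem of D. Passman. We also describe the groups with any given number $n$ of nonlinear irreducible $p$-Brauer characters. The cases $n=1$ and $n=2$ are due to S. Dolfi and G. Navarro and to F. Jiang and Y. Zeng.

## 1 Introduction

By Landau's theorem, only finitely many finite groups have a given number of irreducible complex characters. It is natural to ask what takes the place of this theorem in characteristic $p$.

Complete lists are known when very few characters are allowed. G. Seitz [16] and P. Pálfy [11] determined the groups with one and with two nonlinear irreducible complex characters. S. Dolfi and G. Navarro [3] and F. Jiang and Y. Zeng [6] did the same for $p$-Brauer characters, and Fermat and Mersenne primes appear in their lists.

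For an arbitrary number of characters, D. Passman [12] asked how much of the structure of $G$ can be bounded in terms of $p$ and $|\mathrm{IBr}_p(G)|$, and he bounded the index of the solvable radical. A. Moretó and H. N. Nguyen [10] gave a further partial answer: if $\mathrm O_p(G)=1$, then $G/\mathrm F(G)$ has a metabelian subgroup of bounded index, and the $p'$-part of its order is bounded. They also suggested that the modular form of Landau's theorem is equivalent to an open problem about primes.

In this paper we solve Passman's problem by determining the groups themselves, up to bounded index. We then treat an arbitrary number of nonlinear characters. Brauer characters do not detect $\mathrm O_p(G)$, so we assume that this subgroup is trivial.

The statements require some notation. Let $\alpha_1,\dots,\alpha_d$ be the standard basis of $\mathbb Z^d$, and write $\alpha_{ij\dots}=\alpha_i+\alpha_j+\cdots$. A set
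$$\Delta=\{\alpha_i:1\le i\le d\}\cup\{\alpha_{i,i+1}:1\le i<d\}\cup E$$
is *admissible of rank $d$* if one of the following holds:

- **(a)** $d\le2$ and $E=\varnothing$, or $d=2$ and $E=\{\alpha_{112}\}$;
- **(b)** $d\ge3$ and $E\subseteq\{\beta,\beta'\}$ for some $\beta\in\{\alpha_{112},\alpha_{123}\}$ and $\beta'\in\{\alpha_{d-1,d,d},\alpha_{d-2,d-1,d}\}$;
- **(c)** $d=4$ and $E=\{\alpha_{123},\alpha_{234},\alpha_{1234}\}$.

For a prime $q\ge5$, let $\mathfrak n_\Delta$ be the Lie algebra over $\mathbb F_q$ generated by $e_1,\dots,e_d$, with $e_i$ of degree $\alpha_i$, subject to the vanishing of all Lie monomials whose degree is not in $\Delta$. It has one basis vector $e_\alpha$ for each $\alpha\in\Delta$. Let $U_\Delta(q)$ be the group that the Baker–Campbell–Hausdorff formula defines on $\mathfrak n_\Delta$. The torus $(\mathbb F_q^\times)^d$ acts on it by scaling the $e_i$. When $q=mp^a+1$, we let $P\le\mathbb F_q^\times$ have order $p^a$ and put
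$$B(\Delta,q,m)=U_\Delta(q)\rtimes P^d .$$
For $d=1$ this is the Frobenius group $\mathsf C_q\rtimes\mathsf C_{p^a}$. In case (c), $U_\Delta(q)$ is the group of unitriangular $5\times5$ matrices.

Finally, if $V$ is the additive group of a finite field, then $\Gamma(V)$ is the group of maps $x\mapsto ax^\sigma$ with $a\ne0$ and $\sigma$ a field automorphism. Its subgroup with $\sigma=1$ is $\Gamma_0(V)$.

**Theorem A.** *Let $p$ be a prime and $k$ a positive integer. There is a constant $M=M(p,k)$ such that every finite group $G$ with $\mathrm O_p(G)=1$ and $|\mathrm{IBr}_p(G)|\le k$ has a subgroup of index at most $M$ of the form*
$$B(\Delta_1,q_1,m_1)\times\cdots\times B(\Delta_s,q_s,m_s)\qquad(s\ge0),$$
*where every $m_i\le M$ and the ranks of the $\Delta_i$ add up to at most $M$.*

*Conversely, a finite group with such a subgroup has at most $M(64M)^M$ irreducible $p$-Brauer characters.*

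**Theorem B.** *There is an absolute constant $C$ with the following property. Let $p$ be a prime, and let $G$ be a finite group with $\mathrm O_p(G)=1$ and exactly $n\ge1$ nonlinear irreducible $p$-Brauer characters. Then one of the following holds:*

1. *$G$ is nilpotent of class $2$, and $|\mathrm Z(G)|\le2n$;*
2. *$G/\Phi(G)=Z\times(V\rtimes H)$, where $Z$ is abelian, $H$ is an irreducible subgroup of $\Gamma(V)$ such that $H'$ is a $p$-group, and $H$ has at most $n/|Z|$ orbits on the nonzero elements of $V$;*
3. *$|\mathrm{IBr}_p(G)|\le Cn^3$, so that $G$ is described by Theorem A.*

**Corollary C.** *Let $p$ be a prime.*

1. *If $\mathrm O_p(G)=1$ and $|\mathrm{IBr}_p(G)|\le k$, then $G$ has a normal subgroup of derived length at most $4$, and $\mathrm F(G)$ has a characteristic subgroup of class at most $4$ and squarefree exponent, both of index bounded in terms of $p$ and $k$.*
2. *The following are equivalent:*
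   - *(i) for each $k$, only finitely many groups $G$ satisfy $\mathrm O_p(G)=1$ and $|\mathrm{IBr}_p(G)|=k$;*
   - *(ii) for each $n$, only finitely many nonsolvable groups $G$ with $\mathrm O_p(G)=1$ have exactly $n$ nonlinear irreducible $p$-Brauer characters;*
   - *(iii) for each $m$, only finitely many primes have the form $mp^a+1$.*
3. *If the conditions in (2) fail, then neither bound $4$ in (1) can be lowered.*

**Remark.** The exponent $3$ in Theorem B is optimal (Remark 5.1). In case (2) we do not determine $\Phi(G)$, and no absolute bound on the class of $\mathrm F(G)$ holds there (Remark 5.2). For nilpotent groups, the passage from few nonlinear characters to class $2$ goes back to I. M. Isaacs and D. Passman [5].

V. Kashin showed that a Borel subgroup of a simple algebraic group has finitely many orbits on its unipotent radical exactly in types $A_1,\dots,A_4$ and $B_2$; see [13]. Propositions 3.4 and 3.6 extend this list to multigraded nilpotent Lie algebras over $\mathbb F_q$, and the dimension count in Lemma 3.3(1) is borrowed from that theory.

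All groups below are finite. Section 2 gathers preliminary facts. Section 3 is devoted to solvable groups and Section 4 to nonsolvable groups, for which the classification of finite simple groups is needed. The main results are proved in Section 5.

## 2 Auxiliary results

We write $l(G)=|\mathrm{IBr}_p(G)|$, which is the number of $p$-regular classes of $G$. We write $\lambda(G)=|G:G'|_{p'}$ for the number of linear Brauer characters, and $n(G)=l(G)-\lambda(G)$. The letter $C$ stands for absolute constants, not always the same. Clifford theory for Brauer characters and Brauer's permutation lemma are used freely.

Our first lemma is arithmetical.

**Lemma 2.1.** *Let $p$ be a prime.*

1. *If $x\ge2$ and $b\ge1$, then $(x^{p^b}-1)_p\le p^b(x+1)$.*
2. *For each $m$, only finitely many proper powers have the form $mp^a+1$.*

*Proof.* Part (1) follows from the lifting-the-exponent formula and the congruence $x^{p^b}\equiv x \pmod p$.

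For (2), let $x^s=mp^a+1$ with $s$ prime and $a\ge1$. The greatest common divisor of $x-1$ and the larger number $(x^s-1)/(x-1)$ divides $s$. So one of these two numbers has $p$-part at most $p$, and hence $x-1\le mp$. Lifting the exponent also gives $(x^s-1)_p\le(x^{2(p-1)s}-1)_p\le sx^{2p}$. Thus $x^s-1\le msx^{2p}$, which bounds $s$. ∎

### 2.1 Solvable linear and permutation groups

**Lemma 2.2.** *Let $H$ be a solvable primitive linear group on a finite vector space $W$, with $r$ orbits. Then either $H\le\Gamma(W)$ or $|H|\le Cr^2$.*

*Proof.* Suppose that $H$ is not semilinear. The structure theory of primitive solvable groups and the Pálfy–Wolf bound [9, §§1–3] (see also [17, Theorem 2.2]) give integers $e,w\ge2$ with
$$w^e\le|W|\quad\text{and}\quad |H|\le e^{13/2}\,w\log_2w .$$
Hence $|H|\le|W|^{1/2}(\log_2|W|)^{15/2}\le C|W|^{2/3}$. Since $|W|\le r|H|$, the result follows. ∎

**Lemma 2.3** ([2], [1, Theorem 1]). *A solvable permutation group of degree $t$ has order at most $24^{(t-1)/3}$, and it has at least $2^{t/C}$ orbits on subsets.*

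### 2.2 Counting Brauer characters

**Lemma 2.4.** *Let $X\le G$ and $N\unlhd G$.*

1. *$l(X)\le|G:X|\,l(G)$ and $l(G)\le|G:X|\,l(X)$.*
2. *If $n(G/N)\ge1$ and $\lambda(G/N)\le c\,n(G/N)^3$, then $\lambda(G)\le c\,n(G)^3$.*
3. *If $G=V\rtimes H$ with $V$ an abelian $p'$-group, and $\mu\in\mathrm{Irr}(V)$ has stabilizer $H_\mu$, then $|\mathrm{IBr}_p(G|\mu)|=l(H_\mu)$.*

*Proof.* (1) The first inequality follows from $|X|\,l(X)=\sum|\mathrm C_X(x)|$, where $x$ runs over the $p$-regular elements of $X$. For the second, every simple $G$-module is a quotient of $S^G$ for some simple $X$-submodule $S$ of it. The module $S^G$ has at most $|G:X|$ nonisomorphic simple quotients of dimension at least $\dim S$.

(2) Multiply the nonlinear characters of $G/N$ by linear characters of $G$ having distinct restrictions to $N$. The products are distinct, so $n(G)\ge n(G/N)\lambda(G)/\lambda(G/N)$. Hence $\lambda(G)\le c\,n(G)\,n(G/N)^2\le c\,n(G)^3$.

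(3) The character $\mu$ extends to $VH_\mu$. Now apply the Clifford correspondence and Gallagher's theorem. ∎

## 3 Solvable groups

We first study $G/\mathrm F(G)$, then $\mathrm F(G)$, and finally the groups with many linear characters.

### 3.1 The quotient by the Fitting subgroup

The reduction to semilinear groups in the next proof follows S. Seager [15] and T. Keller [7]. An estimate like Lemma 2.1(1) plays a similar role in [10].

**Proposition 3.1.** *If $G$ is solvable and $\mathrm O_p(G)=1$, then $G/\mathrm F(G)$ has an abelian $p$-subgroup of index at most $l(G)^C$.*

*Proof.* We may assume that $G\ne1$, so $l=l(G)\ge2$. Call a number *small* if it is at most $l^C$.

By Gaschütz's theorem, $H=G/\mathrm F(G)$ acts faithfully and completely reducibly on the $p'$-group $V=\mathrm F(G)/\Phi(G)$. It has at most $l$ orbits there. Write $V=W_1\oplus\cdots\oplus W_t$, where $H$ permutes the summands and the stabilizer of $W_j$ induces a primitive group $H_j$ on $W_j$. Let $r_j$ be the number of orbits of $H_j$ on $W_j$.

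Every set of summands is the support of a vector. By Lemma 2.3, $2^t$ is therefore small, and the kernel $H^*$ of the action on the summands has small index. So $H^*$ has a small number of orbits on $V$, and hence $\prod r_j$ is small.

Let $K$ consist of the elements of $H^*$ that centralize every $W_j$ for which $H_j$ is not semilinear. By Lemma 2.2, $|H:K|$ is small. Thus $l(K)$ and the number of $K$-orbits on $V$ are small. Moreover $K\le\prod_{j\in I}\Gamma(W_j)$, where $I$ indexes the other summands.

Put $K_0=K\cap\prod_{j\in I}\Gamma_0(W_j)$. Both $K_0$ and $K/K_0$ are abelian, so
$$|K:K_0|_{p'}\le l(K),\qquad |K_0|_{p'}\le|K:K_0|\,l(K).\tag{3.1}$$
It remains to show that $|K:K_0|_p$ is small, for then the Sylow $p$-subgroup of $K_0$ has small index in $H$.

Let $a_j$ be the dimension of $W_j$ over the prime field, and put
$$J=\{j\in I:(a_j)_p\ge3\},\qquad a=\prod_{j\in J}a_j,\qquad w=\prod_{j\in J}|W_j|.$$
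Then $|K:K_0|_p\le2^ta$, so $|K|_{p'}\le l^Ca$ by (3.1). For $j\in J$, Lemma 2.1(1) gives $|\Gamma(W_j)|_p\le2a_j^2|W_j|^{1/3}$. Hence $K$ induces on $\bigoplus_{j\in J}W_j$ a group of order at most $l^Ca^3w^{1/3}$.

Counting orbits, we obtain $w\le l^Ca^3w^{1/3}$. Since $a_j^3\le C|W_j|^{1/3}$, we also have $a^3\le C^tw^{1/3}$. It follows that $w$ is small, and so is $a$. ∎

### 3.2 The Fitting subgroup

We use the Lazard correspondence [8, Chapter 10]. It identifies a $q$-group of class less than $q$ with a Lie ring on the same set. Automorphisms are preserved, normal subgroups correspond to ideals, and inner automorphisms become the maps $\exp(\operatorname{ad}y)$. The *height* of $\alpha\in\mathbb N^d$ is the sum of its coordinates.

**Hypothesis 3.2.** Let $q\ge5$ be a prime. Let $\mathfrak n=\bigoplus\mathfrak n_\alpha$ be an $\mathbb N^d$-graded Lie algebra over $\mathbb F_q$ of class less than $q$, generated by nonzero elements $e_i$ of degree $\alpha_i$ for $1\le i\le d$. Let $U$ be the corresponding group, and let $T=(\mathbb F_q^\times)^d$ act through the grading. Assume that $U\rtimes T$ has fewer than $q$ orbits on $\mathfrak n$.

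For $J\subseteq\{1,\dots,d\}$, let $\mathfrak n_J$ be the subalgebra generated by the $e_j$ with $j\in J$. The homogeneous components outside $\mathfrak n_J$ span an ideal. So $\mathfrak n_J$ is also a quotient of $\mathfrak n$, and it inherits the hypothesis. For $S\subseteq J$, the *$S$-degree* of $\alpha$ is the sum of its coordinates in $S$.

**Lemma 3.3.** *Assume Hypothesis 3.2, and let $J\ne\varnothing$.*

1. *If $J=S\sqcup R$ and the $e_i$ with $i\in R$ commute, then the part of $\mathfrak n_J$ of $S$-degree $1$ has dimension at most $|S|+2|R|$.*
2. *For $h\ge2$, the part of $\mathfrak n_J$ of height $h$ has dimension at most $|J|-1$.*

*Proof.* (1) Let $\mathfrak a_i$ be the ideal of $\mathfrak n_J$ spanned by the components of $S$-degree at least $i$. Then $\mathfrak a_1$ acts trivially on $\mathfrak a_1/\mathfrak a_2$, and $\dim\mathfrak n_J/\mathfrak a_1=|R|$. So $UT$ acts on $\mathfrak a_1/\mathfrak a_2$ through a group of order at most $q^{|R|}(q-1)^{|J|}<q^{|S|+2|R|}$. If $\dim\mathfrak a_1/\mathfrak a_2>|S|+2|R|$, there would be more than $q$ orbits.

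(2) Let $\mathfrak m$ be the quotient of $\mathfrak n_J$ by the components of height greater than $h$. Put $s=\dim[\mathfrak m,\mathfrak m]$, and let $z$ be the dimension of the part of height $h$.

Consider the coset $\sum_{j\in J}e_j+[\mathfrak m,\mathfrak m]$. Its stabilizer in $T$ acts trivially on $\mathfrak m$, so distinct $U$-orbits in it lie in distinct $UT$-orbits. An element $x$ of the coset commutes with $\mathbb F_qx$ and with the part of height $h$. Its $U$-orbit therefore has size at most $q^{|J|+s-1-z}$. The coset has $q^s$ elements, so $z\ge|J|$ would give at least $q$ orbits. ∎

**Proposition 3.4.** *Assume Hypothesis 3.2. After the generators are renumbered, $\mathfrak n$ is a direct sum of graded Lie algebras $\mathfrak n_\Delta$ with $\Delta$ admissible.*

*Proof.* Write $e_{ij}=[e_i,e_j]$ and $e_{ijk}=[e_i,e_{jk}]$. Form a graph on $\{1,\dots,d\}$ by joining $i$ and $j$ when $e_{ij}\ne0$. We shall contradict Lemma 3.3 by listing nonzero elements of distinct degrees.

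**Claim 1.** *The graph is a disjoint union of paths.*

A cycle with vertex set $J$ gives $|J|$ elements of height $2$ in $\mathfrak n_J$, against Lemma 3.3(2). If $i$ has three neighbours, let $S$ consist of them and let $R=\{i\}$. The six elements $e_j,e_{ij}$ with $j\in S$ contradict Lemma 3.3(1).

The subalgebras belonging to distinct connected components commute, and their sum is direct. So we may assume that the graph is the path $1,2,\dots,d$. Each claim below also holds with this order reversed.

**Claim 2.** *Let $i$ and $j$ be adjacent. Then $[e_i,e_{iij}]=0$. If $e_{iij}\ne0$, then $i\in\{1,d\}$ and $e_{jji}=0$.*

The first assertion is Lemma 3.3(1) with $R=\{i\}$ and $S=\{j\}$. Suppose that $e_{iij}\ne0$. If $i$ has another neighbour $k$, take $R=\{i\}$ and $S=\{j,k\}$. The five elements $e_j,e_k,e_{ij},e_{ik},e_{iij}$ give a contradiction. Finally, $e_{jji}=0$ by Lemma 3.3(2) with $J=\{i,j\}$ and $h=3$.

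**Claim 3.** *If $e_{i,i+1,i+2}\ne0$, then $i=1$ or $i+2=d$.*

Otherwise take $R=\{i,i+2\}$ and $S=\{i-1,i+1,i+3\}$. Three generators, four elements of height $2$ and $e_{i,i+1,i+2}$ have $S$-degree $1$. This exceeds the bound $7$.

**Claim 4.** *If $e_{112}\ne0$ and $e_{123}\ne0$, then $d=3$, $e_{332}=0$ and $[e_1,e_{123}]=0$.*

Take $R=\{1,3\}$. For $S=\{2\}$, the elements $e_2,e_{12},e_{23},e_{112},e_{123}$ already attain the bound $5$. So $e_{332}$ and $[e_1,e_{123}]$ vanish. If $d\ge4$, take $S=\{2,4\}$. Adding $e_4$ and $e_{34}$ gives seven elements, against the bound $6$.

By the Jacobi identity, $[e_{i,i+1},e_{i+2}]=e_{i,i+1,i+2}$. So the part of height $3$ is spanned by the elements $e_{iij}$ and $e_{i,i+1,i+2}$. By Claims 2–4, after reversing the order if necessary, the degrees of height at most $3$ form an admissible set of type (a) or (b).

**Claim 5.** *Either $\mathfrak n$ has class at most $3$, or its degrees form the admissible set (c).*

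By symmetry, it is enough to examine $[e_k,e_{112}]$ for $k\le3$ and $[e_k,e_{123}]$ for $k\le4$.

- By Claim 2, $[e_1,e_{112}]=0$. Also $[e_2,e_{112}]=-[e_1,e_{221}]=0$, since one of $e_{112},e_{221}$ vanishes.
- We have $[e_3,e_{112}]=-[e_1,e_{123}]$. This is zero if one of $e_{112},e_{123}$ vanishes, and it is zero by Claim 4 otherwise.
- We have $[e_3,e_{123}]=-[e_1,e_{332}]$. If $e_{332}\ne0$, then $d=3$, and this element is zero by the previous item with the order reversed.
- For $d\ge3$, Claim 2 gives $e_{221}=e_{223}=0$. Applying $(\operatorname{ad}e_2)^2$ to $[e_1,e_3]=0$, we get $2[e_{21},e_{23}]=0$. Hence $[e_2,e_{123}]=[e_{21},e_{23}]+[e_1,e_{223}]=0$.

Only $u=[e_{123},e_4]=[e_1,e_{234}]$ remains. Suppose that $u\ne0$. Then $d=4$ by Claim 3, and $e_{112}=e_{443}=0$ by Claim 4. Each of $e_1,e_2$ commutes with both $e_{123}$ and $e_4$, and hence with $u$. By symmetry, so do $e_3$ and $e_4$. Thus $u$ is central, and the claim follows.

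The degrees of $\mathfrak n$ now form an admissible set $\Delta$. So $\mathfrak n$ is a quotient of $\mathfrak n_\Delta$ of dimension at least $|\Delta|$, and therefore $\mathfrak n\cong\mathfrak n_\Delta$. ∎

**Proposition 3.5.** *Let $Q\ne1$ be a $q$-group and $A$ an abelian $q'$-subgroup of $\mathrm{Aut}(Q)$. Assume that every chief factor of $QA$ inside $Q$ has order $q$, that $Q$ contains at most $r$ classes of $QA$, and that $q>r^2+1$. Then $Q$ is a direct product of groups $U_\Delta(q)$ with $\Delta$ admissible, and $A$ acts as a subgroup of the product of their tori.*

*Proof.* There are fewer than $r$ chief factors inside $Q$, so $Q$ has class $c<r$. Let $\mathfrak n$ be its Lie ring.

The faithful $A$-module $Q/\Phi(Q)$ is a sum of $d$ modules of dimension one. Their characters embed $A$ in $T=(\mathbb F_q^\times)^d$. The cosets of $A$ in $T$ are $A$-orbits on $Q/\Phi(Q)$, so $|T:A|\le r$.

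Identify $\mathbb F_q^\times$ with the $(q-1)$-th roots of unity in the $q$-adic integers. Then $\mathfrak n$ is the direct sum of its $A$-eigenspaces. Lift a basis of eigenvectors of $Q/\Phi(Q)$ to eigenvectors $e_1,\dots,e_d$; these generate $\mathfrak n$. Let $\mathfrak n_\alpha$ be the span of the Lie monomials of degree $\alpha$. An element $t\in A$ acts on it as $t^\alpha=\prod t_i^{a_i}$, where $\alpha=(a_1,\dots,a_d)$.

If $\alpha\ne\beta$ have height at most $c$, then the character $t\mapsto t^{\alpha-\beta}$ of $T$ has image of order at least $(q-1)/c>r$. It is therefore nontrivial on $A$. Consequently $\mathfrak n=\bigoplus\mathfrak n_\alpha$.

In particular, the cyclic group $\mathbb Ze_i$ is an $A$-equivariant quotient of $Q$, on which $A$ induces a group of order less than $q$. If $qe_i\ne0$, there would be more than $q$ orbits on it. Hence $qe_i=0$ for all $i$, and $\mathfrak n$ is a Lie algebra over $\mathbb F_q$. As $A\le T$, Hypothesis 3.2 holds, and Proposition 3.4 applies. ∎

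The next result shows that every admissible set does occur.

**Proposition 3.6.** *If $\Delta$ is admissible of rank $d$, then $l(B(\Delta,q,m))\le4(16m)^d$.*

*Proof.* Put $U=U_\Delta(q)$ and $T=(\mathbb F_q^\times)^d$. The $p$-regular classes of $U\rtimes P^d$ are its orbits on $\mathfrak n_\Delta$, and it has the same number of orbits on the dual space. The *support* of a functional $f$ is $\{\alpha\in\Delta:f(e_\alpha)\ne0\}$. To *apply* $y\in\mathfrak n_\Delta$ means to replace $f$ by $f\circ\exp(\operatorname{ad}y)$.

**Claim.** *Every $U$-orbit contains a functional whose support is linearly independent.*

Suppose first that $\Delta$ has type (c) and $f(e_{\alpha_{1234}})\ne0$. We make $f$ vanish in the following degrees, in this order:

- $\alpha_{123}$ and $\alpha_{234}$, by applying a combination of $e_4$ and $e_1$;
- $\alpha_{12}$ and $\alpha_{34}$, by applying a combination of $e_{34}$ and $e_{12}$;
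- $\alpha_2$, by applying a multiple of $e_3$, provided that $f(e_{23})\ne0$;
- $\alpha_1$ and $\alpha_4$, by applying a combination of $e_{234}$ and $e_{123}$.

No step disturbs an earlier one. The support then lies in $\{\alpha_{1234},\alpha_{23},\alpha_3\}$ or in $\{\alpha_{1234},\alpha_2,\alpha_3\}$, as required.

In all other cases we factor out central basis vectors on which $f$ vanishes. So we may assume that $\Delta$ has type (a) or (b) and that the support contains $E$. Call the $\alpha_i$ *vertices* and the $\alpha_{i,i+1}$ *edges*. Let $I$ and $J$ be the sets of vertices and of edges that occur when elements of $E$ are written as a vertex plus an edge.

There are two *exceptional cases*, namely $E=\{\alpha_{123},\alpha_{d-2,d-1,d}\}$ with $d=4$ or $d=5$. There we take instead $J=\{\alpha_{12},\alpha_{23},\alpha_{34}\}$, with $I=\{\alpha_1,\alpha_2,\alpha_3\}$ for $d=4$ and $I=\{\alpha_1,\alpha_3,\alpha_5\}$ for $d=5$.

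The matrix $\big(f([e_\alpha,e_\delta])\big)_{\alpha\in I,\,\delta\in J}$ is square and invertible. Indeed, it is monomial unless $d=3$ and $E$ consists of $\alpha_{123}$ and one other element. In that case it is a $2\times2$ matrix with exactly one zero entry. We now proceed in three steps.

1. Apply a combination of the $e_\alpha$, $\alpha\in I$, to make $f$ vanish on $J$.
2. For $i=1,\dots,d-1$ in turn, if $\alpha_i,\alpha_{i+1}\notin I$ and $f(e_{i,i+1})\ne0$, apply a multiple of $e_{i+1}$ to make $f(e_i)=0$. This step is empty in the exceptional cases. Otherwise it changes only $f(e_i)$ and $f(e_{i+2})$, because $\alpha_{i+1}\notin I$.
3. Apply a combination of the $e_\delta$, $\delta\in J$, to make $f$ vanish on $I$. This changes only values at vertices and, outside the exceptional cases, only values on $I$.

In the exceptional cases the support now lies in $\{\alpha_{123},\alpha_{234},\alpha_4\}$ or in $\{\alpha_{123},\alpha_{345},\alpha_{45},\alpha_2,\alpha_4\}$. Both sets are independent.

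In the other cases, a vertex of $I$ lies on at most one edge outside $J$. So each maximal path formed by edges of the support contains at most one vertex of the support. Hence the vertices and edges of the support are independent. They all have coordinate zero at those of $\alpha_1,\alpha_d$ that belong to $I$, whereas the elements of $E$ are independent on these coordinates. This proves the claim.

Fix an independent support. The number of $T$-orbits of functionals with this support is at most the absolute value of a nonzero maximal minor of its coordinate matrix, and so at most $4^d$. There are at most $2^{|\Delta|}\le2^{2d+2}$ supports. Since $|T:P^d|=m^d$, the bound follows. ∎

### 3.3 Solvable groups with many linear characters

**Lemma 3.7.** *If $G$ is a nilpotent $p'$-group of class at least $3$, then $\lambda(G)\le4n(G)^3$.*

*Proof.* By Lemma 2.4(2), we may assume that every proper quotient of $G$ has class at most $2$. Then $N=[G',G]$ is central of prime order. Put $n=n(G)$.

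The nontrivial characters of the central subgroup $G'/N$ of $G/N$ lie under distinct nonlinear characters, so $|G'/N|\le n+1$. Let $K=\mathrm C_G(G')$. Since $G/K$ embeds in $\mathrm{Hom}(G'/N,N)$, we get $|G:K|\le n+1$.

By the three subgroups lemma, $K'\le\mathrm Z(G)$. Thus the nonabelian group $G/\mathrm Z(G)$ has an abelian subgroup of index at most $n+1$. Hence $G$ has a nonlinear irreducible character $\chi$ with $\chi(1)\le n+1$. A linear character $\mu$ with $\mu\chi=\chi$ is a constituent of $\chi\bar\chi$, so there are at most $(n+1)^2$ such $\mu$. The orbit of $\chi$ under multiplication by linear characters has size at most $n$. Therefore $\lambda(G)\le n(n+1)^2\le4n^3$. ∎

**Proposition 3.8.** *Let $X=V\rtimes H$, where $H$ is solvable and $V\ne1$ is a faithful completely reducible $H$-module of $p'$-order, possibly of mixed characteristic, with $\mathrm C_V(H)=1$. Then either $\lambda(X)\le Cn(X)^3$, or $H$ is an irreducible subgroup of $\Gamma(V)$ and $H'$ is a $p$-group.*

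*Proof.* Put $n=n(X)$ and $\lambda=\lambda(X)=\lambda(H)$, and write $W=\mathrm{Irr}(V)$ additively. No nonzero $\mu\in W$ is fixed by $H$, so Lemma 2.4(3) gives
$$n=n(H)+\sum_\mu l(H_\mu),\tag{3.2}$$
where $\mu$ runs over representatives of the nonzero $H$-orbits.

Let $D\unlhd H$ be the intersection of the kernels of the linear Brauer characters, so that $|H:D|=\lambda$. By (3.2), $|H_\mu D:D|\le l(H_\mu)\le n$. Hence each nonzero $H$-orbit splits into at least $\lambda/n$ orbits of $D$. On the other hand, $D$ has at most $n\lambda$ nonzero orbits in all.

**Claim 1.** *If $W$ is reducible or imprimitive, then $\lambda\le4n^3$.*

If $W$ is a sum of two nonzero submodules, then $D$ has at least $(\lambda/n)^2$ nonzero orbits. Thus $\lambda\le n^3$.

Now let $W=W_1\oplus\cdots\oplus W_t$ with $t\ge2$, where $H$ permutes the summands transitively. Let $\mathcal O$ be the $H$-orbit of a nonzero element of $W_1$, and suppose that it splits into $s\ge\lambda/n$ orbits of $D$. If $x,y\in\mathcal O$ lie in different summands, then the $D$-orbit of $x+y$ determines the unordered pair $\{x^D,y^D\}$.

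If $D$ moves some summand, then it moves every summand, and all $s^2$ ordered pairs of $D$-orbits in $\mathcal O$ arise in this way. If $D$ fixes the summands, then $s^2(1-1/t)$ ordered pairs arise. In both cases $s^2/4\le n\lambda$, which proves the claim.

We may now assume that $W$ is primitive. If $H$ is not semilinear on $W$, then Lemma 2.2 gives $\lambda\le|H|\le C(n+1)^2$. So let $H\le\Gamma(W)$. Identifying $V$ with the dual of $W$ through the trace form, we also have $H\le\Gamma(V)$.

**Claim 2.** *If $H'$ is not a $p$-group, then $\lambda\le Cn^3$.*

Put $H_0=H\cap\Gamma_0(W)$ and $e=|H:H_0|$, and write $|W|=x^e$. Let $L$ be the Hall $p'$-subgroup of the cyclic group $H_0$. As $H/H_0$ is cyclic and $H'$ is not a $p$-group, $L$ is not central in $H$. So at least half of the characters of $L$ are not $H$-invariant. Their orbits have size at most $e$, and the Brauer characters above them are nonlinear. Therefore
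$$|L|\le2ne\quad\text{and}\quad\lambda\le e|L|\le2ne^2 .$$
It suffices to prove that $e\le Cn$, so we assume that $e>2n$. From $x^e-1\le n|H|$ we get $|\Gamma_0(W):H_0|\le ne$. Hence
$$(x^e-1)_{p'}\le ne|L|\le e^4.\tag{3.3}$$

Suppose that $e$ is composite, and let $b\ge\sqrt e$ be its largest proper divisor. The greatest common divisor of $x^b-1$ and the larger number $(x^e-1)/(x^b-1)$ divides $e$. So $(x^e-1)_{p'}\ge(2^{\sqrt e}-1)/e$. If instead $e=p$, then Lemma 2.1(1) gives $(x^e-1)_{p'}\ge(2^e-1)/(3e)$. In both cases (3.3) bounds $e$ by an absolute constant.

Finally, let $e$ be a prime different from $p$; it is odd, since $e>2n$. The stabilizer of a nonzero vector meets $H_0$ trivially, and by (3.2) it cannot have order $e$. So $H$ is a Frobenius complement. In particular, a Sylow $e$-subgroup $Y$ of $H$ is cyclic, and subgroups whose order is a product of two primes are cyclic.

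Since $H=H_0Y$, the group $Y$ acts nontrivially on a Sylow $s$-subgroup of $L$ for some prime $s$. Here $s\ne e$, because $Y$ is abelian. By coprime action, $Y$ acts nontrivially on the subgroup of order $s$, so $s\equiv1\pmod e$. As $H$ has no nonabelian subgroup of order $se$, we have $|Y|>e$. Thus $es$ divides $|L|$, and $e^2<|L|\le2ne$. This contradicts $e>2n$. ∎

## 4 Nonsolvable groups

This section rests on two published results.

**Theorem 4.1** ([12], [10, Theorem 1.1]). *For a fixed prime $p$, the index of the solvable radical of $G$ is bounded in terms of $l(G)$.*

**Theorem 4.2** ([4, Theorem 1.4]). *Let $S$ be a simple group of Lie type over $\mathbb F_q$ whose ambient algebraic group has rank $r$. Then $l(S)>q^r/(17r^2)$ for every prime $p$.*

**Proposition 4.3.** *If $G$ is nonsolvable, then $\lambda(G)\le Cn(G)^3$.*

*Proof.* By Lemma 2.4(2), we may assume that $G$ has a minimal normal subgroup $N=S_1\times\cdots\times S_t$, where each $S_i$ is isomorphic to a nonabelian simple group $S$.

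Let $k$ be the number of $\mathrm{Aut}(S)$-classes of nontrivial $p$-regular elements of $S$. Then $|\mathrm{Out}(S)|\le Ck$. This is clear for alternating and sporadic groups. For groups of Lie type it follows from Theorem 4.2, because $k+1\ge l(S)/|\mathrm{Out}(S)|$ and $|\mathrm{Out}(S)|\le Cr\log q$.

For $1\le i\le t$, consider elements of $N$ with exactly $i$ nontrivial components, all from one of these $k$ classes. They give $tk$ distinct $p$-regular classes of $G$. So $G$ has at least $tk$ orbits on the nontrivial irreducible Brauer characters of $N$, all of which are nonlinear. Hence $n(G)\ge tk$.

Put $Y=\mathrm N_G(S_1)$ and $K=\mathrm C_G(S_1)$. Choose $\psi\in\mathrm{IBr}_p(Y/K)$ whose kernel does not contain $S_1$. It lies over a character $\theta=\theta_1\times1\times\cdots\times1$ of $N$ with $\theta_1\ne1$. The inertia group of $\theta$ is contained in $Y$, so induction is a bijection from $\mathrm{IBr}_p(Y|\theta)$ to $\mathrm{IBr}_p(G|\theta)$. In particular, $\varphi=\psi^G$ is irreducible and nonlinear.

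Let $\mu$ be a linear Brauer character with $\mu\varphi=\varphi$. Since $\mu$ is trivial on $N$, the bijection gives $\mu_Y\psi=\psi$. So $\mu$ is trivial on $S_1K$, a subgroup of index at most $t|\mathrm{Out}(S)|$. The stabilizer of $\varphi$ among the linear characters therefore has at most this order, and
$$\lambda(G)\le n(G)\,t\,|\mathrm{Out}(S)|\le Cn(G)^2. \qquad∎$$

## 5 Proofs of the main results

*Proof of Theorem A.* In this proof, *bounded* means bounded in terms of $p$ and $k$. Let $F=\mathrm F(G)$. It is a $p'$-group, and it is also the Fitting subgroup of the solvable radical of $G$.

By Theorem 4.1, Lemma 2.4(1) and Proposition 3.1, $G$ has a subgroup $X=F\rtimes A$ of bounded index, where $A$ is an abelian $p$-group acting faithfully on $F$. The number $r=l(X)$ is bounded, and it equals the number of $X$-classes in $F$.

A chief series of $X$ has fewer than $r$ factors inside $F$. On such a factor $W$, the group $A$ acts irreducibly with at most $r$ orbits. So it induces a cyclic fixed-point-free $p$-group, and $|W|=mp^a+1$ with $m<r$. By Lemma 2.1(2), there is a bounded number $q_0>r^2+1$ such that each $|W|$ is a prime or is at most $q_0$.

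Write $F=F_0\times F_1$, where $F_1$ is the product of the Sylow $q$-subgroups with $q>q_0$. Then $|F_0|\le q_0^{\,r}$. Proposition 3.5 applies to every nontrivial Sylow subgroup of $F_1$, so
$$F_1=U_{\Delta_1}(q_1)\times\cdots\times U_{\Delta_s}(q_s),$$
and $A$ acts on $F_1$ through the product $T$ of the corresponding tori. The ranks of the $\Delta_j$ add up to less than $r$. Since $A$ has at most $r$ orbits on $F_1/\Phi(F_1)$, its image in $T$ has index at most $r$.

The subgroup $A_1=\mathrm C_A(F_0)$ has bounded index in $A$ and acts faithfully on $F_1$. So we may regard it as a subgroup of $T$ of bounded index $i$. It contains $T_1=\{t^i:t\in T\}$, which is therefore a $p$-group, and $|T:T_1|\le i^r$. Put $m_j=\gcd(i,q_j-1)$. Then $(q_j-1)/m_j$ is a power of $p$, and
$$F_1\rtimes T_1=B(\Delta_1,q_1,m_1)\times\cdots\times B(\Delta_s,q_s,m_s).$$
This subgroup has bounded index in $G$, and every $m_j\le i$.

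Conversely, by Proposition 3.6, a direct product as in the statement has at most $(64M)^M$ irreducible Brauer characters. Now apply Lemma 2.4(1). ∎

*Proof of Theorem B.* Suppose that (3) fails, where $C$ is large enough for the results of Sections 3.3 and 4 to apply. Then $G$ is solvable by Proposition 4.3.

If $G$ is nilpotent, then it is a $p'$-group, and it has class $2$ by Lemma 3.7. At least half of the characters of $\mathrm Z(G)$ are nontrivial on $G'$, and they lie under distinct nonlinear characters. So (1) holds.

If $G$ is not nilpotent, Gaschütz's theorem gives $G/\Phi(G)=(\mathrm F(G)/\Phi(G))\rtimes H$, where $H\ne1$ acts faithfully and completely reducibly. Splitting off the fixed points of $H$, we obtain $G/\Phi(G)=Z\times X$, where $Z$ is an abelian $p'$-group and $X=V\rtimes H$ is as in Proposition 3.8. By that proposition and Lemma 2.4(2), $H$ is an irreducible subgroup of $\Gamma(V)$ and $H'$ is a $p$-group. Finally, $|Z|\,n(X)\le n$. By (3.2), $n(X)$ is at least the number of nonzero $H$-orbits on $\mathrm{Irr}(V)$, which equals the number on $V$. So (2) holds. ∎

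*Proof of Corollary C.* (1) Each $U_\Delta(q)$ has exponent $q$ and class at most $4$, and so has derived length at most $3$. In the notation of the proof of Theorem A, take the core of $F_1T_1$ in $G$ and the subgroup $F_1$.

(2) Proposition 4.3 shows that (i) implies (ii). If (iii) fails for $m$, then the infinitely many groups $\mathsf A_5\times(\mathsf C_q\rtimes\mathsf C_{p^a})$ with $q=mp^a+1$ have trivial $p$-core and at most $5(m+1)$ irreducible Brauer characters. So (ii) fails. If (iii) holds, then only finitely many direct products can occur in Theorem A for a given $k$. So $|G|$ is bounded, and (i) holds.

(3) Suppose that there are infinitely many primes $q=mp^a+1$, and consider $B(\Delta,q,m)$ with $\Delta$ of type (c). These groups have trivial $p$-core and a bounded number of irreducible Brauer characters. For large $q$, a subgroup of bounded index contains $U_\Delta(q)$ and acts nontrivially on each $\mathbb F_qe_i$. Its derived subgroup is then $U_\Delta(q)$, which has class $4$ and derived length $3$. Also, $U_\Delta(q)$ has no proper subgroup of index less than $q$. ∎

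**Remark 5.1.** Fix $p$. By Dirichlet's theorem, there are infinitely many primes $q\ne p$ with $(q^2-1)_p\le8$. Let
$$H=\{(x,y)\in\mathbb F_{q^2}^\times\times\mathbb F_{q^2}^\times:x^{q+1}=y^{q+1}\}$$
act coordinatewise on $V=\mathbb F_{q^2}\oplus\mathbb F_{q^2}$, and put $G=V\rtimes H$. By (3.2), $n(G)=2(q+1)_{p'}+q-1$, while $\lambda(G)\ge(q-1)(q+1)^2/64$. The group $G$ has trivial Frattini subgroup and two noncentral minimal normal subgroups, so it satisfies neither (1) nor (2) of Theorem B. Hence the exponent $3$ cannot be lowered.

**Remark 5.2.** The following groups are of the kind studied by J. Riedl [14]. Let $p$ be odd, let $a>c\ge2$ with $a$ prime, and put $Q=2^a$. Let $G=U\rtimes\mathbb F_Q^\times$ be the unit group of the skew polynomial ring $\mathbb F_Q[t]/(t^{c+1})$ in which $tx=x^2t$. The group $\mathbb F_Q^\times$ acts regularly on the nonzero coefficients of each $t^i$ with $1\le i\le c$. So $G$ is a Frobenius group.

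If $u=1+u_it^i+\cdots$ commutes with $1+v_jt^j+\cdots$, where $u_iv_j\ne0$ and $i+j\le c$, then $v_j^{2^i-1}=u_i^{2^j-1}$. This equation determines $v_j$. It follows that $U$ has class $c$ and that $|\mathrm C_U(u)|\le2^{c-i}Q^i$. Hence the elements $u$ with a given $i$ form at most $2^{c-i}$ classes of $G$, and $n(G)<2^c$.

As $a$ varies, we obtain infinitely many groups satisfying (2) of Theorem B, with $n(G)<2^c$ and with Fitting subgroup of class $c$. When $p=2^a-1$ is a Mersenne prime, we even have $l(G)\le2^c$. So, if there are infinitely many Mersenne primes, the bounds in Theorem A and Corollary C(1) must depend on $p$.
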